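\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{A Short Proof of the Multidimensional Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gir\~ao, Kronenberg and Scott proved that every $r$-edge-colouring of the $d$th Cartesian power of $K_N$ contains a $d$th power of $K_n$ that is monochromatic in every direction, for some $N$ doubly exponential in $n^d$. We give a proof that uses only the pigeonhole principle. It consists of one lemma, applied first to the colouring and then to its mirror image, and it shows that $N\ge r^{r^{2d^{d+1}n^d}}$ suffices. The same lemma recovers Mubayi's bounds for this problem and for the multidimensional Erd\H{o}s--Szekeres Theorem.
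\end{abstract}

\section{Introduction}

Ramsey's Theorem~\cite{Ramsey} says that if $N$ is large in terms of $r$ and $n$, then every colouring of the edges of $K_N$ with $r$ colours has a monochromatic $K_n$. For fixed $r\ge2$, the least such $N$ is exponential in $n$~\cite{Erdos47,ES}. This paper concerns the corresponding statement for products of cliques.

Let $\square^dK_N$ be the graph on $[N]^d$ in which two points are adjacent when they differ in exactly one coordinate. The index of that coordinate is the \emph{direction} of the edge. An edge-colouring is \emph{monochromatic in every direction} if any two edges with the same direction have the same colour. Write $R_r(d,n)$ for the least $N$ such that every $r$-edge-colouring of $\square^dK_N$ has this property on some product $A_1\times\dots\times A_d$ of $n$-element sets. We assume throughout that $r\ge2$.

Gir\~ao, Kronenberg and Scott~\cite[Theorem 1.1]{GKS} proved that $R_r(d,n)\le r^{r^{C_drn^d}}$, where $C_d$ depends only on $d$. Thus two exponentials suffice, whatever the dimension. Our aim is to give a simpler proof of their theorem. The proof also removes the factor $r$ from the top exponent.

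\begin{theorem}\label{thm:main}
For all $d,n\ge1$ and $r\ge2$, we have $R_r(d,n)\le r^{r^{C_dn^d}}$, where $C_d=2d^{d+1}$.
\end{theorem}

A closely related problem comes from the Erd\H{o}s--Szekeres Theorem~\cite{ES} on monotone subsequences. An \emph{array} is an injective real function on a product of $d$ sets of integers. It is \emph{monotone} if, for each $i$, it increases along all lines in direction $i$ or decreases along all of them. Fishburn and Graham~\cite{FG} showed that there is a least $N=M_d(n)$ such that every array on $[N]^d$ is monotone on some product of $n$-element sets. Buci\'c, Sudakov and Tran~\cite{BST} bounded $M_d(n)$ by a double exponential for $d\le3$ and by a triple exponential in general, and the bound $M_d(n)\le2^{n^{O_d(n^{d-1})}}$ was proved in~\cite{GKS}. Mubayi~\cite{Mubayi} later improved the dependence on $n$ in both problems.

\begin{theorem}[Mubayi]\label{thm:arrays}
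For all $d,r\ge2$ there is $C(d,r)$ such that $R_r(d,n)\le2^{2^{C(d,r)n^{d-1}}}$ for every $n$. Consequently, $M_d(n)\le2^{2^{C(d,2)n^{d-1}}}$.
\end{theorem}

The proofs in~\cite{GKS} and~\cite{Mubayi} each pass to a partly structured subgrid and then finish with a density argument. In~\cite{GKS}, the density argument is a second induction, which uses averaging, random sampling and Ramsey's Theorem. Mubayi's proof is the shortest earlier one that we know. It grows all $d$ sides of the subgrid together, so that the colour of an edge depends only on its direction and its lower endpoint. It then quotes the theorem of Erd\H{o}s~\cite{Erdos64} on complete $d$-partite subgraphs of dense hypergraphs, in a form due to Nikiforov~\cite{Nikiforov}.

Our observation is that the density argument can be replaced by a symmetry. We cut the coordinates of each edge into a prefix and a suffix, and at the cost of one exponential we find a subgrid on which the colour depends only on the prefix. Reflecting the grid exchanges prefixes and suffixes, so the same lemma gives a smaller subgrid on which the colour also depends only on the suffix. On that subgrid it depends only on the direction.

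The lemma itself is assembled from known steps. Its one-dimensional case is the greedy construction in the textbook proof of Ramsey's Theorem (see Erd\H{o}s and Rado~\cite{ER}), which was brought to this problem by Mubayi. Its use of the pigeonhole principle on layers follows~\cite[Lemma 2.2]{GKS}, and a similar step appears in~\cite{BST}. What we believe to be new is the use of the reflection to finish the proof. No outside result is needed.

Section~\ref{sec:R} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:M} we derive Theorem~\ref{thm:arrays} from the same lemma, and in Section~\ref{sec:end} we discuss the limits of the method.

\section{Upper bound on $R_r(d,n)$}\label{sec:R}

An \emph{$n$-box} is a product $A_1\times\dots\times A_d$ of $n$-element sets of integers, regarded as a copy of $\square^dK_n$. If $xy$ is an edge in direction $i$ with $x_i<y_i$, we write it as
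\[
(x_1,\dots,x_i\mid y_i,\dots,y_d),
\]
and call $(x_1,\dots,x_i)$ its \emph{prefix} and $(y_i,\dots,y_d)$ its \emph{suffix}. For example, the edge from $(4,2,7)$ to $(4,5,7)$ is $(4,2\mid5,7)$. Conversely, every such expression with $x_j,y_j\in A_j$ and $x_i<y_i$ describes exactly one edge of the box.

\begin{lemma}\label{lem:prefix}
Let $d,n\ge1$, $r\ge2$ and $N\ge r^{(dn)^d}$. Every $r$-edge-coloured $d$-dimensional $N$-box contains an $n$-box in which the colour of an edge depends only on its prefix.
\end{lemma}

\begin{proof}
We may take the box to be $[N]^d$. We use induction on $d$, for all $r$ at once.

For $d=1$, start with the set $[N]$ and repeat the following step: select and remove the least element $a$, split the remaining elements by the colour of their edge to $a$, and keep only a largest class. A set of size at least $r^k$, with $k\ge1$, leaves one of size at least $\lceil(r^k-1)/r\rceil=r^{k-1}$. So we can select $n$ elements, each of which is joined to all the later ones in a single colour.

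Now let $d\ge2$ and $M=r^{((d-1)n)^{d-1}}$. By induction, for each $a\in[N]$ there is an $n$-box $B_a\subseteq[M]^{d-1}$ such that colours in the layer $B_a\times\{a\}$ depend only on prefixes. There are at most $M^{(d-1)n}$ possibilities for $B_a$, and it has at most $(d-1)n^d$ edges. Since $(d-1)^d+d\le d^d$, the number of possibilities for $B_a$ together with its colouring is at most
\[
M^{(d-1)n}\,r^{(d-1)n^d}=r^{((d-1)^d+d-1)n^d}\le N/r^{n^d}.
\]
Hence there are a box $B$ and a set $X\subseteq[N]$ of size $r^{n^d}$ such that $B_a=B$ for all $a\in X$, and the layers $B\times\{a\}$ with $a\in X$ are identically coloured.

Colour each pair $ab$ in $X$ by the list, indexed by $v\in B$, of the colours of the edges from $(v,a)$ to $(v,b)$. There are $q=r^{n^{d-1}}$ possible lists and $|X|=q^n$. So the case $d=1$ gives an $n$-element set $A\subseteq X$ in which the list of a pair depends only on its smaller element.

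The box $B\times A$ is as required. In direction $d$ this follows from the choice of $A$. In the other directions, colours depend only on prefixes within each layer, and all the layers are coloured alike.
\end{proof}

The reflection $(z_1,\dots,z_d)\mapsto(-z_d,\dots,-z_1)$ takes boxes to boxes, and takes the edge $(x_1,\dots,x_i\mid y_i,\dots,y_d)$ to the edge $(-y_d,\dots,-y_i\mid-x_i,\dots,-x_1)$. So Lemma~\ref{lem:prefix} also holds with ``suffix'' in place of ``prefix''.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=r^{(dn)^d}$ and $N=r^{(dt)^d}$, and let $c$ be an $r$-edge-colouring of $\square^dK_N$. By Lemma~\ref{lem:prefix}, there is a $t$-box in which $c$ depends only on the prefix. By the reflected lemma, this contains an $n$-box $A_1\times\dots\times A_d$ in which $c$ also depends only on the suffix. Put $a_j=\min A_j$ and $b_j=\max A_j$. Take any edge of this box in direction $i$, and change first its suffix and then its prefix:
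\[
c(x_1,\dots,x_i\mid y_i,\dots,y_d)
=c(x_1,\dots,x_i\mid b_i,\dots,b_d)
=c(a_1,\dots,a_i\mid b_i,\dots,b_d).
\]
All three are edges of the box, because $a_i\le x_i<y_i\le b_i$. The last colour depends only on $i$, so the box is monochromatic in every direction. Finally, $d\le t$ gives $(dt)^d\le t^{2d}=r^{2d^{d+1}n^d}$, which is the stated bound.
\end{proof}

\section{Upper bound on $M_d(n)$}\label{sec:M}

Given an array, colour each edge according to whether the array increases or decreases from its lower endpoint to its upper endpoint. This shows that $M_d(n)\le R_2(d,n)$, as was noted in~\cite{GKS}, so we need only prove the first assertion of Theorem~\ref{thm:arrays}. Following~\cite{Mubayi}, we reduce it to a statement about colourings of points. We then prove that statement by applying Lemma~\ref{lem:prefix} one dimension lower, which saves a factor of $n$ in the top exponent.

\begin{proof}[Proof of Theorem~\ref{thm:arrays}]
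Set
\[
q=r^d,\qquad m=(q+1)n,\qquad t=q^{(dm)^{d-1}},\qquad N=r^{(dt)^d},
\]
so that $\log\log N=O_{d,r}(n^{d-1})$. Given an $r$-edge-colouring of $\square^dK_N$, use Lemma~\ref{lem:prefix} to pass to a $t$-box in which colours depend only on prefixes. Relabel it as $[t]^d$, keeping the order of each side. For $x\in[t]^d$, define $\chi(x)\in[r]^d$ by letting its $i$th entry be the colour of the edges with prefix $(x_1,\dots,x_i)$, or $1$ if there are none. The colour of an edge in direction $i$ is the $i$th entry of $\chi$ at its lower endpoint. It is therefore enough to find an $n$-box on which $\chi$ is constant.

The edges of $[t]^{d-1}$ in direction $1$ have the form $(x_1\mid x_2,\dots,x_d)$ with $x_1<x_2$. Give such an edge the colour $\chi(x_1,\dots,x_d)$, and give all other edges the colour $(1,\dots,1)$. Applying Lemma~\ref{lem:prefix} with $q$ colours in dimension $d-1$, we obtain an $m$-box $A_2\times\dots\times A_d$ in which these colours depend only on prefixes. Let $L$ consist of the $qn$ smallest elements of $A_2$, and let $U$ consist of the $n$ largest. On $L\times U\times A_3\times\dots\times A_d$, the value of $\chi(x)$ depends only on $x_1$. Some $n$ elements of $L$ give the same value. These elements, together with $U$ and any $n$ elements from each of $A_3,\dots,A_d$, form the sides of the required box.
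\end{proof}

The first paragraph of this proof also justifies the reduction in~\cite{Mubayi} independently. The iteration described there shrinks only the sets of unchosen elements when it adds a layer, and we do not see how it controls the edges inside the new layer between elements already chosen. In Lemma~\ref{lem:prefix}, such edges are handled by making the layers identical.

\section{Concluding remarks}\label{sec:end}

For fixed $d$, the exponent in Lemma~\ref{lem:prefix} has the right order. Indeed, let $n\ge4$ and colour the edges of $\square^dK_N$ independently and uniformly at random. An $n$-box has $dn^d(n-1)/2$ edges and fewer than $dn^d$ prefixes, so it satisfies the conclusion of the lemma with probability less than $r^{-dn^d(n-3)/2}$. There are at most $N^{dn}$ such boxes, so the conclusion fails for some colouring whenever $N\le r^{n^{d-1}(n-3)/2}$.

Thus the second exponential in Theorem~\ref{thm:main} cannot be removed by sharpening the lemma. Whether it is needed at all was asked in~\cite{GKS}, and as far as we know this is open even in the first case.

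\begin{problem}[Gir\~ao, Kronenberg and Scott]
Decide whether $R_2(2,n)$ admits a singly exponential upper bound.
\end{problem}

\end{document}
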